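# Exact arity bounds for algebras over ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan gave a sufficient condition for monoids over an ∞-operad in a complete truncated ∞-category to be determined by operations of bounded arity. We give a necessary and sufficient condition, valid for algebras in arbitrary ∞-operads. For every coherent ∞-operad, we show that algebras with homotopy in degrees $[c,n]$ are determined in arity $\lfloor (n+3)/(c+1)\rfloor$. For $E_d$ this number is optimal for all $1\le d\le\infty$ and $0\le c\le n$.

## 1. Introduction

Categories and operads are ∞-categories and ∞-operads in the sense of [HTT, HA], and $\mathcal S$ is the category of spaces. We write an operad as $p:\mathcal O\to\mathrm{Fin}_*$. Its objects are tuples $x=(x_i)$ of colours, of length $|x|$, and $\mathcal O_1$ is its category of colours. An *operation* is an active map from a tuple $x$ to a colour $z$. These form a space $\mathcal O(x;z)$.

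For $k\ge1$, let $\mathcal O^{\le k}$ be the full subcategory of tuples of length at most $k$. For a map of operads $q:\mathcal P\to\mathcal O$, let $\mathrm{Sec}^{\le k}(q)$ be the category of sections over $\mathcal O^{\le k}$ that preserve inert maps. For the projection $\mathcal O\times_{\mathrm{Fin}_*}\mathcal Q\to\mathcal O$ we call it $\mathrm{Alg}^{\le k}_{\mathcal O}(\mathcal Q)$. For a cartesian target $\mathcal C$ this is Barkan's category $\mathrm{Mon}^{\le k}_{\mathcal O}(\mathcal C)$; see §2.3. We omit the superscript when $k=\infty$.

Define the space of *decompositions*
$$D(x;z)=\operatorname*{colim}_{x\to y}\mathcal O(y;z),$$
where $x\to y$ ranges over active maps that are surjective on indices and have $1<|y|<|x|$. The fibre of $D(x;z)\to\mathcal O(x;z)$ at $\mu$ is Barkan's *partition complex* $\Pi_\mu$. It is the realization of the category of such factorizations $x\to y\to z$ of $\mu$.

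A space is $j$-connected if its $j$-truncation is contractible. For $j\le-2$, "$j$-connected" is no condition and "$j$-truncated" means contractible. For maps of spaces these terms refer to fibres.

### Previous results

Barkan's main theorem [Ba] says the following. If $\Pi_\mu$ is $n$-connected for every $\mu$ of arity $>k$, then $\mathrm{Mon}_{\mathcal O}(\mathcal C)\simeq\mathrm{Mon}^{\le k}_{\mathcal O}(\mathcal C)$ for every complete $\mathcal C$ with $n$-truncated mapping spaces. Using Fulton–MacPherson spaces, he deduces that $k=n+3$ suffices for $E_d$.

Göppl and Weiss [GW] describe the layers of the arity tower for maps between one-coloured operads that are contractible in arities $0$ and $1$. Willumsgaard [Wi] applies this to unital $A_k$-algebras in monoidal categories. Robinson [Ro] develops an obstruction theory for $E_\infty$-structures. Dubey and Liu [DL] construct the arity filtration of unital operads. They ask about general operads and about a latching–matching description of successive stages. Liu [Li] bounds the connectivity of the maps $A_{k_1}\otimes\dots\otimes A_{k_d}\to E_d$.

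### Results

Fix integers $k\ge1$ and $0\le c\le n$.

Let $\mathcal O$ be unital, meaning that its spaces of nullary operations are contractible. Let $\mathcal V$ be presentably symmetric monoidal. A subscript $[c,n]$ denotes the full subcategory of algebras $A$ such that each $A(z)$ is $n$-truncated and each unit $\mathbf 1\to A(z)$ is $(c-2)$-connected, that is, left orthogonal to the $(c-2)$-truncated maps. For spaces, this says that the homotopy groups lie in degrees $[c,n]$. For $c=0$ there is no condition on the unit.

**Theorem A.** *Consider the restriction $R_k:\mathrm{Alg}_{\mathcal O}(\mathcal V)_{[c,n]}\to\mathrm{Alg}^{\le k}_{\mathcal O}(\mathcal V)_{[c,n]}$.*

1. *If $\Pi_\mu$ is $(n-mc)$-connected for every operation $\mu$ of arity $m>k$, then $R_k$ is an equivalence.*
2. *If $\mathcal O$ is coherent, every partition complex of arity $m\ge2$ is a join of $m-2$ nonempty spaces. Consequently $R_k$ is an equivalence whenever*
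$$k\ \ge\ \Big\lfloor\frac{n+3}{c+1}\Big\rfloor .$$
3. *For $\mathcal O=E_d$ with $1\le d\le\infty$ and $\mathcal V=\mathcal S$, this inequality is also necessary.*

For simply connected $n$-types, for example, the bound $n+3$ drops to $\lfloor n/3\rfloor+1$. The case $k=1$ is the Freudenthal range $n\le2c-2$.

**Theorem B.** *Let $\mathcal O$ be any small operad.*

*(I) The following are equivalent.*

- *(a) The map $\tau_{\le n}D(x;z)\to\tau_{\le n}\mathcal O(x;z)$ is an equivalence whenever $|x|>k$.*
- *(b) Restriction $\mathrm{Alg}_{\mathcal O}(\mathcal Q)\to\mathrm{Alg}^{\le k}_{\mathcal O}(\mathcal Q)$ is an equivalence for every operad $\mathcal Q$ with $n$-truncated operation spaces.*
- *(c) Restriction $\mathrm{Mon}_{\mathcal O}(\mathcal S_{\le n})\to\mathrm{Mon}^{\le k}_{\mathcal O}(\mathcal S_{\le n})$ is an equivalence.*

*(II) The following are equivalent.*

- *(a) The space $\Pi_\mu$ is $n$-connected for every $\mu$ of arity $>k$.*
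- *(b) Restriction $\mathrm{Sec}(q)\to\mathrm{Sec}^{\le k}(q)$ is an equivalence for every $q:\mathcal P\to\mathcal O$ that is $n$-truncated on operation spaces.*

Thus Barkan's hypothesis (IIa) is equivalent to a relative statement, while the exact condition for his conclusion is the weaker (Ia).

The sufficiency statements come from a description of each step in the arity tower. Let $m\ge2$. Let $\mathcal B\subset\mathcal O$ consist of the tuples of length $m$ and the maps lying over bijections. Let $\mathcal O[m]$ be the category of elements of $\mathcal O(-;-):\mathcal B^{op}\times\mathcal O_1\to\mathcal S$.

For $A\in\mathrm{Sec}^{\le m-1}(q)$, write $Ax=(Ax_i)_i$. Let $\mathcal P_\mu(A)$ be the fibre of $\mathcal P(Ax;Az)\to\mathcal O(x;z)$ at $\mu$. Call a map in $\mathcal O$ *unitary* if it is active, is injective on indices, and has invertible unary components.

**Theorem C.** *For any map of operads $q$, the space of extensions of $A$ to $\mathrm{Sec}^{\le m}(q)$ is the space of diagonal fillers, in $\mathrm{Fun}(\mathcal O[m],\mathcal S)$, of a square*
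$$\begin{array}{ccc}\Pi_\mu&\longrightarrow&\mathcal P_\mu(A)\\ \downarrow&&\downarrow\\ *&\longrightarrow&\lim_{u}\mathcal P_{\mu u}(A)\end{array}$$
*determined by $A$. Here $u$ ranges over the non-invertible unitary maps into the source of $\mu$. The right-hand map inserts the nullary operations of $A$.*

**What is new.** The new results are the necessity statements in Theorem B, the optimality in Theorem A, the treatment of all coherent operads, and Theorem C with its consequences for arbitrary sources and targets. Theorem C allows arbitrary colours, nullary operations and non-invertible unary operations.

There are two overlaps with earlier work. For reduced one-coloured operads, Theorem C is the analogue of the Göppl–Weiss theorem in Lurie's model. For complete cartesian targets, the sufficiency of (Ia) also follows by applying [Ba] to the truncation of $\mathcal O$.

## 2. Preliminaries

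Write $0$ for the empty tuple and $y_U$ for the subtuple of $y$ on a set $U$ of indices. The operad axioms give
$$\mathrm{Map}_{\mathcal O}(x,y)\simeq\coprod_{f:px\to py}\ \prod_j\mathcal O(x_{f^{-1}(j)};y_j).\tag{1}$$
For $\alpha:x\to y$, write $\alpha_j:x\to y_j$ for its components. We write $\{W,F\}$ for the limit of $F$ weighted by a space-valued functor $W$. We enlarge the universe when necessary.

### 2.1. A factorization system

Call a map *surjective* if its underlying pointed map is surjective. For active maps, the following lemma is in [Ba, §4].

**Lemma 1.** *Surjective and unitary maps form a factorization system on $\mathcal O$.*

*Proof.* Let $\alpha:x\to y$ have image $U$. Let $\alpha^s$ be its composite with the inert map $y\to y_U$. Then $\alpha=u\alpha^s$, where $u:y_U\to y$ is the identity on $U$ and has the nullary components of $\alpha$ elsewhere.

For orthogonality, let $s:a\to b$ be surjective and $u:y_U\to y$ unitary. By (1), the maps $a\to y$ with image in $U$ form the space
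$$\mathrm{Map}(a,y_U)\times\prod_{j\notin U}\mathcal O(0;y_j),$$
naturally in $a$. Composition with $u$ identifies $\mathrm{Map}(a,y_U)$ with the fibre of the second projection at the nullary components of $u$. A map $\beta:b\to y$ has image in $U$ exactly when $\beta s$ does. So the square of mapping spaces for $s$ and $u$ is cartesian. ∎

Hence $\alpha\mapsto\alpha^s$ coreflects $\mathcal O_{x/}$ onto the surjective maps. Dually, the unitary maps are reflective in $\mathcal O_{/x}$. Neither construction increases the length of the varying object.

### 2.2. Categories over an interval

Let $\mathcal C\to[1]$ have fibres $\mathcal C_0,\mathcal C_1$. For $b\in\mathcal C_1$ put $W(b)=|\mathcal C_0\times_{\mathcal C}\mathcal C_{/b}|$. Let $\mathrm{Tw}(\mathcal C_0,\mathcal C_1)\to\mathcal C_0^{op}\times\mathcal C_1$ be the left fibration classified by the mapping spaces of $\mathcal C$.

**Lemma 2.** *For $G$ a functor from $\mathcal C$ to a complete category, there are natural equivalences*
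$$\lim_{\mathcal C}G\simeq\lim_{\mathcal C_0}G\times_{\{W,G|\mathcal C_1\}}\lim_{\mathcal C_1}G,\qquad |\mathcal C|\simeq|\mathcal C_0|\sqcup_{|\mathrm{Tw}(\mathcal C_0,\mathcal C_1)|}|\mathcal C_1|.$$

*Proof.* Let $i_0,i_1$ be the inclusions. The terminal functor $\mathcal C\to\mathcal S$ is the pushout of $i_{0!}{*}\leftarrow i_{1!}W\to i_{1!}{*}$. Indeed, this span is $*\leftarrow\emptyset\to\emptyset$ on $\mathcal C_0$ and $W=W\to *$ on $\mathcal C_1$. Apply $\{-,G\}$, or take colimits. ∎

### 2.3. Segal objects

Let $\mathcal X$ be complete and let $Z:\mathcal O\to\mathcal X$ be any functor. A functor $F:\mathcal O^{\le k}\to\mathcal X$ with a map to $Z$ is *Segal over $Z$* if
$$F(y)\longrightarrow \bar F(y):=Z(y)\times_{\prod_j Z(y_j)}\prod_jF(y_j)$$
is an equivalence for $0\le|y|\le k$. These form a category $\mathrm{Seg}^{\le k}(Z)$. Note that $\bar F(y)$ makes sense for tuples of every length. For terminal $Z$ only finite products are needed, and we recover $\mathrm{Mon}^{\le k}_{\mathcal O}(\mathcal X)$.

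The equivalence $\mathrm{Alg}^{\le k}_{\mathcal O}(\mathcal C^\times)\simeq\mathrm{Mon}^{\le k}_{\mathcal O}(\mathcal C)$ is proved as in [HA, 2.4.1.7]. By construction of $\mathcal C^\times$, a functor $\mathcal O^{\le k}\to\mathcal C^\times$ over $\mathrm{Fin}_*$ is a functor $F$ on pairs $(y,U)$ with $F(y,U)\simeq\prod_{j\in U}F(y,\{j\})$. The pairs in which $U$ contains all indices form a reflective copy of $\mathcal O^{\le k}$, with reflection $(y,U)\mapsto y_U$. The algebras are exactly the composites of this reflection with monoids.

For a general $q:\mathcal P\to\mathcal O$, take $\mathcal X=\mathrm{PSh}(\mathcal P)$ and $Z(y)=\mathrm{Map}_{\mathcal O}(q(-),y)$.

**Lemma 3.** *The Yoneda embedding identifies $\mathrm{Sec}^{\le k}(q)$ with a full subcategory of $\mathrm{Seg}^{\le k}(Z)$. Its objects are those $F$ such that, for each colour $z$, the map $F(z)\to Z(z)$ is the canonical map $\mathrm{Map}_{\mathcal P}(-,a)\to Z(z)$ for some $a$ over $z$.*

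*Proof.* By Yoneda, $a\mapsto(\mathrm{Map}(-,a)\to Z(qa))$ embeds $\mathcal P$ fully faithfully, over $\mathcal O$, in the category of pairs $(y,F\to Z(y))$. So sections of $q$ form a full subcategory of the functors over $Z$. If $a=(a_j)$ lies over $y$, then (1) for $\mathcal P$ and $\mathcal O$ gives
$$\mathrm{Map}(-,a)\simeq Z(y)\times_{\prod Z(y_j)}\prod_j\mathrm{Map}(-,a_j).$$
Thus a Segal object with the stated values on colours comes from a section. A section is Segal exactly when it sends each inert map $y\to y_j$ to an inert map. This is equivalent to preserving all inert maps. ∎

## 3. Proof of Theorem C

Fix $m\ge2$ and write $\mathcal O^{<m}=\mathcal O^{\le m-1}$. For $x\in\mathcal B$, let $I_x$ be the category of maps $x\to y$ with $|y|<m$. We use three full subcategories:

- $J_x$, the surjective maps, which is coreflective in $I_x$;
- $J^1_x\subset J_x$, the operations;
- $J^0_x$, the complement of $J^1_x$ in $J_x$.

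This separation follows Barkan's use of maximally active maps. Define functors on $\mathcal O^{<m}$, naturally in $x\in\mathcal B^{op}$, by
$$h'_x=\operatorname*{colim}_{(x\to w)\in(J^0_x)^{op}}\mathrm{Map}(w,-)\ \longrightarrow\ h_x=\mathrm{Map}(x,-).$$

**Lemma 4.** *The fibre of $h'_x\to h_x$ at $\alpha$ is $\Pi_{\alpha^s}$ if $\alpha^s$ is an operation, and is contractible otherwise. The functor $h'_x$ is Segal over $h_x$. The part of $h'_x(z)$ over $\mathcal O(x;z)$ is $D(x;z)$.*

*Proof.* The fibre is the realization of $J_x^0\times_{I_x}(I_x)_{/\alpha}$, and we may replace $\alpha$ by $\alpha^s$. If $\alpha^s\in J^0_x$, this category has a terminal object. If $\alpha^s$ is an operation, then in a factorization $x\to w\to z$ with first map surjective, both maps are active. The first map lies in $J^0_x$ exactly when $1<|w|<m$. This proves the first and last claims.

If $\alpha^s$ is an operation, it is one component of $\alpha$, and the other components factor through $0$. Otherwise no component of $\alpha$ is active. In both cases the fibre at $\alpha$ is the product of the fibres at the $\alpha_j$. ∎

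Let $F$ be Segal over $Z$ on $\mathcal O^{<m}$. For $W\to h_x$, put
$$[W]=\{W,F\}\times_{\{W,Z\}}Z(x).$$
Let $i:\mathcal O_1\to\mathcal O^{<m}$ be the inclusion.

**Lemma 5.** *Naturally in $x\in\mathcal B$, projection gives an equivalence $[h'_x]\simeq\bar F(x)$, and the following square is cartesian:*
$$\begin{array}{ccc}[h_x]&\longrightarrow&[i_!\mathcal O(x;-)]\\ \downarrow&&\downarrow\\ {[h'_x]}&\longrightarrow&[i_!D(x;-)].\end{array}$$

*Proof.* The square comes from a natural square of weights. The projection comes from the full subcategory of $J_x^0$ of maps lying over inert maps $\langle m\rangle\to\langle1\rangle$. This subcategory is $\coprod_r(\mathcal O_1)_{x_r/}$ and is natural in $x$. So we may fix $x$.

Define $G:I_x\to\mathcal X_{/Z(x)}$ by $G(x\to y)=F(y)\times_{Z(y)}Z(x)$. The Segal condition says that $G(\alpha)\simeq\prod_jG(\alpha_j)$. The functor $[-]$ takes colimits to limits and agrees with $G$ on representables. Hence
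$$[h_x]=\lim_{I_x}G=\lim_{J_x}G,\qquad [h'_x]=\lim_{J^0_x}G,$$
$$[i_!\mathcal O(x;-)]=\lim_{J^1_x}G,\qquad [i_!D(x;-)]=\{\Pi,G|J^1_x\}.$$

The object $x\to0$ maps to no other object of $J_x$, and $G$ sends it to a terminal object. Deleting it therefore changes neither $\lim_{J_x}G$ nor $\lim_{J_x^0}G$. After this deletion there are no maps from $J_x^1$ to $J_x^0$. Lemma 2 now shows that the square is cartesian.

Next, let $\alpha:x\to y$ be active and surjective with $|y|\ge2$. We allow $\alpha=\mathrm{id}_x$. Let $N_y$ be the category of non-active surjective maps out of $y$. It maps to $J^0_x$ by composition with $\alpha$. The inert–active factorization coreflects $N_y$ onto the poset of inert maps $y\to y_U$ with $U$ proper. On this poset $G$ is right Kan extended from the singletons. Therefore
$$\lim_{N_y}G\simeq\prod_jG(\alpha_j).\tag{2}$$

Every $\alpha\in J_x^0\setminus N_x$ is of this kind, and $(N_x)_{\alpha/}\simeq N_y$. So (2) says that $G|J^0_x$ is right Kan extended from $N_x$. Applying (2) to $\mathrm{id}_x$ gives $\lim_{J^0_x}G\simeq\lim_{N_x}G\simeq\bar F(x)$. ∎

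We use the following result of Krannich–Kupers [KK, Theorem 3.8] and Haine–Ramzi–Steinebrunner [HRS, Theorem 5.12].

**Reedy extension theorem.** *Let $\mathcal A_0\subset\mathcal A$ be a full subcategory. Let $\mathcal B\subset\mathcal A$ be a subcategory on the remaining objects, containing their equivalences. Suppose that for $x,x'\in\mathcal B$ the map*
$$\mathrm{Map}_{\mathcal B}(x,x')\ \sqcup\int^{a\in\mathcal A_0}\mathrm{Map}(x,a)\times\mathrm{Map}(a,x')\longrightarrow\mathrm{Map}_{\mathcal A}(x,x')$$
*is an equivalence. Let $\mathcal X$ be a presheaf category. For $F:\mathcal A_0\to\mathcal X$, let $LF$ and $MF$ be its left and right Kan extensions, restricted to $\mathcal B$. Then $\mathrm{Fun}(\mathcal A,\mathcal X)$ is equivalent to the category of functors $F$ equipped with a factorization $LF\to E\to MF$ of the canonical map in $\mathrm{Fun}(\mathcal B,\mathcal X)$.*

The hypothesis holds for $\mathcal O^{<m}\subset\mathcal O^{\le m}$ and our $\mathcal B$. By Lemma 1, the coend is the colimit of $\mathrm{Map}(w,x')$ over $(x\to w)\in J_x^{op}$. Its fibre at $\alpha:x\to x'$ is the realization of the category of objects of $J_x$ over $\alpha$. This category is empty if $p\alpha$ is bijective. Otherwise it has the terminal object $\alpha^s$.

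*Proof of Theorem C.* Let $F\to Z$ correspond to $A$ under Lemma 3. Extensions of $A$ are the same as Segal extensions of $F\to Z$.

By the Reedy extension theorem, an arbitrary extension of $F\to Z$ is a factorization
$$LF\to E\to MF\times_{MZ}Z=[h]$$
of functors on $\mathcal B$. It is Segal exactly when $E\to[h]\to\bar F$ is an equivalence. Thus the Segal extensions are the sections of $[h]\to\bar F$ under $LF$.

By Lemma 5, $[h]\to\bar F$ is a base change of
$$\{\mathcal O(x;-),F\}\longrightarrow\{D(x;-),F\}\times_{\{D(x;-),Z\}}\{\mathcal O(x;-),Z\},$$
where the weighted limits are over $\mathcal O_1$. By adjunction, our sections are the fillers in $\mathrm{Fun}(\mathcal B^{op}\times\mathcal O_1,\mathcal S)$ of
$$\begin{array}{ccc}D(x;z)&\longrightarrow&\mathrm{Map}(\bar Fx,Fz)\\ \downarrow&&\downarrow\\ \mathcal O(x;z)&\longrightarrow&\mathrm{Map}(LFx,Fz)\times_{\mathrm{Map}(LFx,Zz)}\mathrm{Map}(\bar Fx,Zz).\end{array}$$

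The presheaf $\bar Fx$ is represented by $Ax$. So this square lies over $\mathrm{Map}(\bar Fx,Zz)=\mathrm{Map}_{\mathcal O}(x,z)$, and $\mathcal O(x;z)$ maps to this space by the inclusion. Restrict to $\mathcal O(x;z)$ and take fibres, to get a square of functors on $\mathcal O[m]$.

By Lemma 1, $LFx$ is the colimit of the presheaves represented by $Aa$, over the non-invertible unitary maps $u:a\to x$. The map $Aa\to Ax$ has components $A(u_j)$. The square of fibres is therefore the stated one. ∎

## 4. Proof of Theorem B

### Sufficiency

Assume (IIa) in arity $m$, and let $q$ be $n$-truncated on operation spaces. In Theorem C the left map is pointwise $n$-connected. The right map is pointwise $n$-truncated, since its source and target are. So the space of fillers is contractible.

Assume instead (Ia) in arity $m$, and let $\mathcal P=\mathcal O\times_{\mathrm{Fin}_*}\mathcal Q$. The right map in Theorem C is then pulled back from $\mathcal B^{op}\times\mathcal O_1$. The lifting problem becomes one of
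$$D(x;z)\to\mathcal O(x;z)\quad\text{against}\quad\mathcal Q(Ax;Az)\to\lim_{a\to x}\mathcal Q(Aa;Az).$$
The first map becomes an equivalence after $n$-truncation. The second has $n$-truncated source and target. Again the space of fillers is contractible.

In both cases $\mathrm{Sec}^{\le m}(q)\to\mathrm{Sec}^{\le m-1}(q)$ is an equivalence on spaces of objects. Arrows are sections of the operad
$$\mathrm{Fun}([1],\mathcal P)\times_{\mathrm{Fun}([1],\mathcal O)}\mathcal O\longrightarrow\mathcal O.$$
This map satisfies the same hypothesis as $q$, because its fibrewise operation spaces are pullbacks of those of $q$. So restriction is also an equivalence on spaces of arrows, and hence an equivalence of categories.

Finally, $\mathrm{Sec}(q)=\lim_m\mathrm{Sec}^{\le m}(q)$. This proves (a)⇒(b) in both parts. The implication (Ib)⇒(Ic) is immediate.

### Necessity

We prove condition (a) in arity $m>k$ by induction on $m$. By induction and the stepwise argument above, restriction from arity $m-1$ to arity $k$ is an equivalence. So we may assume that (Ic), respectively (IIb), holds with $k=m-1$.

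Let $\Lambda$ be the commutative monoid consisting of the subsets of $\{1,\dots,m\}$ and an absorbing element $\infty$. The product of two subsets is their union if they are disjoint, and $\infty$ otherwise. Regard $\Lambda$ as an $\mathcal O$-monoid. The tuples whose product is not $\infty$ form a subfunctor
$$\Lambda^\circ(y)=\mathrm{Hom}_{\mathrm{Fin}_*}(\langle m\rangle,py)\subset\Lambda^{|y|}.$$
For an $\mathcal O$-monoid $H$ in spaces over $\Lambda$, put $H^\circ=H\times_\Lambda\Lambda^\circ$. A subscript $n$ on $\mathrm{Seg}$ will mean that the map to the base is $n$-truncated.

**Lemma 6.** *For $1\le l\le\infty$, the pullback functor $\mathrm{Seg}^{\le l}(H)\to\mathrm{Seg}^{\le l}(H^\circ)$ has a section $j_*$. It preserves $n$-truncatedness and commutes with restriction of arity.*

*Proof.* The argument follows [CH, §6]. Regard objects over $H$ as functors on the category of elements $\mathcal E$ of $H|\mathcal O^{\le l}$. The Segal condition becomes $F(e)\simeq\prod_r F(e_r)$. Let $j:\mathcal E^\circ\subset\mathcal E$ be the full subcategory given by $H^\circ$, and let $j_*$ be right Kan extension.

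A map $e\to e'$ with $e'\in\mathcal E^\circ$ factors as an inert map $e\to e_U$ followed by an active map. Active maps preserve the total product in $\Lambda$, so $e_U\in\mathcal E^\circ$. The inert maps are therefore coreflective in the category indexing $j_*F(e)$. The sets $U$ with $e_U\in\mathcal E^\circ$ are closed under taking subsets, so
$$j_*F(e)\simeq\lim_{U:\,e_U\in\mathcal E^\circ}\ \prod_{r\in U}F(e_r)\simeq\prod_{r:\,e_r\in\mathcal E^\circ}F(e_r).$$
All the claims follow from this formula. ∎

Consequently the restriction
$$R:\mathrm{Seg}_n(H^\circ)\to\mathrm{Seg}^{<m}_n(H^\circ)$$
is a retract of the corresponding restriction for $H$. Suppose that the latter is an equivalence. Then so is $R$.

Fix $x$ of length $m$, and now regard $h_x$ as a functor on all of $\mathcal O$. Suppose given a map making $h_x$ Segal over $H^\circ$. For a Segal object $F$, consider the fibre of $\bar F(x)\to H^\circ(x)$ at the image of $\mathrm{id}_x$. On $\mathrm{Seg}(H^\circ)$ this functor is corepresented by $h_x$, by Yoneda. On $\mathrm{Seg}^{<m}(H^\circ)$ it is corepresented by $h'_x$, by Lemmas 4 and 5.

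Let $\tau$ be fibrewise $n$-truncation over $H^\circ$. It preserves finite products, and hence Segal objects. For $F\in\mathrm{Seg}_n(H^\circ)$ the composite
$$\mathrm{Map}(\tau h_x,F)\to\mathrm{Map}(R\tau h_x,RF)\to\mathrm{Map}(\tau h'_x,RF)$$
is thus an equivalence. Since $R$ is an equivalence, Yoneda gives
$$\tau h'_x\xrightarrow{\ \simeq\ }R\tau h_x.\tag{3}$$

*(Ic)⇒(Ia).* Take $H=\Lambda$. By (1), $h_x$ is Segal over $\Lambda^\circ$. Since $\Lambda$ is discrete, $\mathrm{Seg}^{\le l}_n(\Lambda)=\mathrm{Mon}^{\le l}_{\mathcal O}(\mathcal S_{\le n})_{/\Lambda}$. So (Ic) gives the required equivalence for $H$. Evaluate (3) at a colour $z$, over the element $\{1,\dots,m\}$ of $\Lambda$. This gives $\tau_{\le n}D(x;z)\simeq\tau_{\le n}\mathcal O(x;z)$.

*(IIb)⇒(IIa).* Apply Lemma 6 over $\Lambda$ and take $H=j_*h_x$. This is an $\mathcal O$-monoid with $H^\circ=h_x$. Form the slice of $\mathcal O\times_{\mathrm{Fin}_*}\mathcal S^\times$ over the algebra $H$, which is an operad over $\mathcal O$ by [HA, 2.2.2.4]. Let $\mathcal P$ be its full suboperad on the $n$-truncated maps $E\to H(z)$.

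By the defining property of the slice, $\mathrm{Sec}^{\le l}(\mathcal P\to\mathcal O)=\mathrm{Seg}^{\le l}_n(H)$. The operations of $\mathcal P$ over a given operation of $\mathcal O$ form a space of lifts along an $n$-truncated map. That space is $n$-truncated, so (IIb) applies. Now (3) says that the fibres of $h'_x\to h_x$ are $n$-connected. By Lemma 4 these include every $\Pi_\mu$ with source $x$. ∎

## 5. Partition complexes of coherent operads

Let $\mathcal O$ be unital, with $\mathcal O_1$ a groupoid. For a tuple $a$ and a colour $v$, there is a canonical unitary map $a\to a\oplus v$. For an active map $f:a\to b$, let $\mathrm{Ext}(f)$ be the space of colours $v$ together with an extension of $f$ to an active map $a\oplus v\to b$.

Such an operad is *coherent* [HA, 3.3.1.9] if
$$\mathrm{Ext}(g)\sqcup_{\mathrm{Ext}(\mathrm{id}_b)}\mathrm{Ext}(e)\xrightarrow{\ \simeq\ }\mathrm{Ext}(ge)$$
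for all active maps $e:a\to b$ and $g:b\to b'$. The operads $E_d$ are coherent [HA, 5.1.1.1], as is $E_\infty$ [HA, 3.3.1.12].

For composable active maps $e,f,g$, apply coherence to $(e,f)$ and to $(e,gf)$. Cancellation of pushouts gives
$$\mathrm{Ext}(gf)\sqcup_{\mathrm{Ext}(f)}\mathrm{Ext}(fe)\simeq\mathrm{Ext}(gfe).\tag{4}$$

**Proposition 7.** *Let $\mathcal O$ be coherent. Let $\mu:x'\oplus v\to z$ have arity $m\ge3$, and let $\mu'$ be its restriction to $x'$. Then $\Pi_\mu\simeq Y*\Pi_{\mu'}$, where $Y$ is the fibre at $\mu$ of*
$$\mathrm{Ext}(\mathrm{id}_z)\sqcup\mathrm{Ext}(\mathrm{id}_{x'})\to\mathrm{Ext}(\mu').$$
*The space $Y$ is nonempty.*

*Proof.* A subscript $\mu$ on an extension space will denote its fibre over $\mu\in\mathrm{Ext}(\mu')$.

**Step 1: forgetting the last input.** Let $\hat P$ be the category of all active factorizations of $\mu$ whose first map is surjective. Define $\hat P'$ likewise for $\mu'$. Since unary operations are invertible, the factorizations of maximal middle length are initial and those of length one are terminal. Removing them gives categories $P$ and $P'$, with realizations $\Pi_\mu$ and $\Pi_{\mu'}$.

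Restricting to $x'$ and taking the surjective part defines $\phi:\hat P\to\hat P'$. An object of $\hat P$ has *type 0* if $v$ is alone in its block, and *type 1* otherwise. There are no maps from type 1 to type 0. Let $x'\xrightarrow{e}b\xrightarrow{g}z$ be an object of $\hat P'$.

- On type 1 objects, $\phi$ is a left fibration with fibre $\mathrm{Ext}(e)_\mu$. Indeed, it is the pullback to $\hat P'$ of $(\mathcal O^{act}_{/z})_{\mu/}\to(\mathcal O^{act}_{/z})_{\mu'/}$.
- On type 0 objects, $\phi$ is a right fibration with fibre $\mathrm{Ext}(g)_\mu$. Indeed, these objects have the form $x'\oplus v\xrightarrow{e\oplus\mathrm{id}}b\oplus v\to z$. So $\phi$ is a map between two right fibrations over the category of active surjections $e$.
- Consider a morphism $x'\xrightarrow{e}b_0\xrightarrow{f}b_1\xrightarrow{g}z$ of $\hat P'$. A lift going from type 0 to type 1 is an extension $b_0\oplus v\to b_1$ of $f$, with an identification of the resulting extension of $\mu'$ with $\mu$. These lifts form the space $\mathrm{Ext}(f)_\mu$.

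**Step 2: the middle part.** Put $Q=\phi^{-1}(P')\subset P$, with parts $Q_0,Q_1$ of the two types. We claim that $|\phi|:|Q|\to|P'|$ is an equivalence.

By Lemma 2, $|Q|$ is the pushout of the realizations of
$$Q_0^{op}\leftarrow\mathrm{Tw}(Q_0,Q_1)\to Q_1.$$
The projections from the twisted arrow category $\mathrm{Tw}(P')$ to $(P')^{op}$ and to $P'$ are cocartesian fibrations with weakly contractible fibres. We may therefore replace $Q_0^{op}$ and $Q_1$ by their pullbacks to $\mathrm{Tw}(P')$.

All three terms are now left fibrations over $\mathrm{Tw}(P')$. By Step 1, their fibres form the span
$$\mathrm{Ext}(gf)_\mu\leftarrow\mathrm{Ext}(f)_\mu\to\mathrm{Ext}(fe)_\mu.$$
Its pushout is contractible, by taking fibres at $\mu$ in (4). Hence $|Q|\simeq|\mathrm{Tw}(P')|\simeq|P'|$. Naturality of Lemma 2 for $Q\to P'\times[1]$ identifies this equivalence with $|\phi|$.

**Step 3: the remaining objects.** The complement of $Q$ in $P$ consists of two groupoids. The type 0 objects over the terminal object of $\hat P'$ form $Y_0=\mathrm{Ext}(\mathrm{id}_z)_\mu$. The type 1 objects over the initial object form $Y_1=\mathrm{Ext}(\mathrm{id}_{x'})_\mu$.

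Objects of $Y_0$ have middle length $2$, so every map out of them in $P$ is invertible. Objects of $Y_1$ have middle length $m-1$, so every map into them is invertible. There are no maps between $Y_0$ and $Y_1$.

By Step 1, $\phi$ gives equivalences $Q_{/y}\simeq P'$ for $y\in Y_0$ and $Q_{y/}\simeq P'$ for $y\in Y_1$. Put $Y=Y_0\sqcup Y_1$. Two applications of Lemma 2, together with Step 2, give
$$|P|\simeq|P'|\sqcup_{Y\times|P'|}Y=Y*|P'|.$$

**Step 4: nonemptiness.** Coherence for $0\to x'\to z$ gives
$$\mathrm{Ext}(\mu')\sqcup_{\mathrm{Ext}(\mathrm{id}_{x'})}\mathrm{Ext}(0\to x')\simeq\mathrm{Ext}(0\to z)\simeq(\mathcal O_1)_{/z}\simeq *.$$
The space $\mathrm{Ext}(0\to x')$ is nonempty. If $Y_1$ were empty, the component of $\mu$ would be a component of the pushout disjoint from the image of that space. This is impossible. ∎

## 6. The upper bounds in Theorem A

*Proof of (1).* Let $A\in\mathrm{Alg}^{\le m-1}_{\mathcal O}(\mathcal V)_{[c,n]}$ with $m>k$. Let $u_i:\mathbf 1\to Ax_i$ be the units.

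Since $\mathcal O$ is unital, the unitary maps into $x$ form the cube of subsets $U\subset\{1,\dots,m\}$. The category of active maps into $Ax$ is the product of the categories of active maps into the $Ax_i$. The $i$-th factor of the cube $U\mapsto Ax_U$ is the unit $u_i$ in direction $i$, and is constant in the other directions. So the right map in Theorem C is
$$\mathrm{Map}_{\mathcal V}(u_1\square\cdots\square u_m,\ Az),\tag{5}$$
where $\square$ is the pushout product.

We use a standard connectivity estimate; compare [SY]. If $u$ is $(c-2)$-connected and $g$ is $j$-truncated, then the internal pullback-hom $\langle u,g\rangle$ is $(j-c)$-truncated. To see this, suppose first that $j\le c-2$. For each $V\in\mathcal V$ the map $\underline{\mathrm{Hom}}(V,g)$ is $(c-2)$-truncated, hence right orthogonal to $u$. So $\langle u,g\rangle$ is an equivalence. Larger $j$ follow by induction, because the diagonal of $\langle u,g\rangle$ is $\langle u,\Delta_g\rangle$.

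Apply this estimate $m$ times, starting with $g:Az\to*$. It shows that (5) is $(n-mc)$-truncated. Since $\Pi_\mu$ is $(n-mc)$-connected, the space of extensions of $A$ is contractible.

To treat arrows, apply the same argument to $\mathrm{Fun}([1],\mathcal V)$, where truncatedness and connectedness are pointwise. Passing to the limit over $m$ proves (1). ∎

*Proof of (2).* Partition complexes of arity $2$ are empty. By Proposition 7 and induction, those of arity $m$ are joins of $m-2$ nonempty spaces. They are therefore $(m-4)$-connected. Finally,
$$m-4\ge n-mc\iff m>\Big\lfloor\frac{n+3}{c+1}\Big\rfloor,$$
so (1) applies. ∎

By Theorem B, the same connectivity shows that arity $n+3$ suffices for a coherent operad and any target operad with $n$-truncated operation spaces.

## 7. Optimality

**Proposition 8.** *Let $m\ge3$, $c\ge0$ and $n=m(c+1)-3$. There is an object $X\in\mathrm{Mon}^{\le m-1}_{E_\infty}(\mathcal S)_{[c,n]}$ whose pullback to $E_1^{\le m-1}$ does not extend to a monoid on $E_1^{\le m}$.*

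*Proof.* All cohomology has coefficients in $\mathbb F_2$. Put
$$t(\langle r\rangle)=\mathbb F_2[\langle r\rangle]/\mathbb F_2[*]=\mathbb F_2^r.$$
This is a commutative monoid in the derived category of $\mathbb F_2$, with respect to products. For $\mathcal O=E_1$ or $E_\infty$, let $x$ and $z$ be the objects of length $m$ and $1$. Write $M_{\mathcal O}F=\{h_x,F\}$ for a functor $F$ on $\mathcal O^{<m}$.

**Step 1: a cohomology class.** Lemma 5 gives a fibre sequence
$$C^*(\mathcal O(x;z),D(x;z))\to M_{\mathcal O}t\to t(x),\tag{6}$$
natural for $E_1\to E_\infty$. It is split by the canonical map $t(x)\to M_{\mathcal O}t$.

For $E_\infty$, the partition complex $\Pi_m$ is the order complex of the proper nontrivial partitions of $\{1,\dots,m\}$. It has dimension $m-3$. For $E_1$, the operations are the linear orders, and the partition complex of each is the subcomplex of partitions into intervals. This is a sphere $S^{m-3}$. So for $E_1$ the first term of (6) is concentrated in cohomological degree $m-2$.

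Restriction to a subcomplex is surjective on reduced cohomology in the top dimension. Hence there is a class
$$\xi\in H^{m-2}(M_{E_\infty}t)=\tilde H^{m-3}(\Pi_m)$$
whose image $\xi_1\in H^{m-2}(M_{E_1}t)$ is nonzero.

**Step 2: construction of $X$.** The class $\xi$ is a map $\mathbb F_2[h_x]\to t[m-2]$ of functors on $\mathrm{Fin}_*^{<m}$. On all of $\mathrm{Fin}_*$ we have the standard splitting, used for example in [Pi],
$$\mathbb F_2[h_x]\cong(\mathbb F_2\oplus t)^{\otimes m}=\bigoplus_{U\subset\{1,\dots,m\}}t^{\otimes U}.$$
Its projection $\rho$ to $t^{\otimes m}$ sends $\mathrm{id}_x$ to $e_1\otimes\dots\otimes e_m$, where the $e_i$ are the basis of $t(x)$.

For $|U|<m$, the functor $t^{\otimes U}$ is a retract of a linearized representable functor on $\mathrm{Fin}_*^{<m}$, so it is projective there. Since $m-2>0$, it follows that $\xi=\theta\rho$ for some $\theta:t^{\otimes m}\to t[m-2]$.

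Put $A=K(t,c)^m$ and $C=K(t,n+1)$, and note that $n+1=mc+m-2$. Let $X$ be the fibre of the map of functors on $\mathrm{Fin}_*^{<m}$
$$\kappa:A\xrightarrow{\ \cup\ }K(t^{\otimes m},mc)\xrightarrow{\ \theta\ }C.$$
Both $A$ and $C$ are Segal, so $X$ is Segal. There is a fibre sequence
$$K(\mathbb F_2,n)\to X(z)\to K(\mathbb F_2^m,c).$$
As $n\ge c$, the homotopy groups of $X(z)$ lie in degrees $[c,n]$.

**Step 3: the obstruction.** Write $M=M_{E_1}$. Since $0$ is a zero object of $E_1$, functors sending $0$ to a point are canonically pointed, as are the maps between them.

Let $T=(S^c)^m$. The $m$ standard generators of $\pi_cA(z)$ define a map $\gamma:T\to A(z)^m=A(x)$. Let $g'$ be its composite with $A(x)\to MA$.

The cup product is defined on all of $\mathrm{Fin}_*$. It sends $\gamma$ to the collapse $T\to S^{mc}$ followed by the class $e_1\otimes\dots\otimes e_m$. Hence $M\kappa\circ g'$ is that collapse followed by
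$$\xi_1\in H^{m-2}(Mt)=\pi_{mc}(MC).$$
The space $MC$ is a product of Eilenberg–Mac Lane spaces, and the collapse is injective on cohomology. So $M\kappa\circ g'$ is not null.

Suppose that $X$ extends to a monoid on $E_1^{\le m}$. The generators of $\pi_cA(z)$ lift to $X(z)$, because $c<n+1$. We obtain a pointed map
$$g:T\to X(z)^m\simeq X(x)\to MX\to MA$$
such that $M\kappa\circ g$ is null. The maps $g$ and $g'$ have the same projection to $A(x)$.

By (6), $MA\simeq A(x)\times K(N,c-m+2)$ for some vector space $N$. The second factor is a point if $c-m+2<0$. Since $c-m+2<c$, every pointed map from $T$ to that factor is null. Thus $g\simeq g'$, a contradiction. ∎

*Proof of Theorem A(3).* Suppose $1\le k<\lfloor(n+3)/(c+1)\rfloor$, and put $m=k+1$. Then $m(c+1)-3\le n$.

If $m\ge3$, pull the example of Proposition 8 back to $E_d^{\le k}$. It is not in the image of $R_k$, because an extension to $E_d$ would restrict to an extension to $E_1$.

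If $m=2$ and $c\ge1$, take the pointed space $\tau_{\le2c-1}(S^c\vee S^c)$. Like any pointed space, it defines a monoid on $\mathrm{Fin}_*^{\le1}$, and hence on $E_d^{\le1}$. The Whitehead product of the two inclusions is nontrivial; for $c=1$ it is their commutator. So this space is not an H-space, and it is not in the image of $R_1$.

If $m=2$ and $c=0$, take the two commutative monoids $\{1,a\}$ with $a^2=1$ and with $a^2=a$. They are not isomorphic, but their restrictions to arity $1$ are. So $R_1$ is not an equivalence. ∎
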